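\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk}\em}{\end{rmrk}}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\proofof}[1]{\noindent\textsc{Proof of {#1}.} }
\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bE}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fT}{\mathfrak T}
\newcommand{\one}{\mathbf 1}
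\newcommand{\bm}{\mathbf m}
\newcommand{\bh}{\mathbf h}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{\textbf{A short proof of the K-decomposition theorem for recurrent hyperbolic maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Canestrari and Lenci showed that a recurrent, piecewise smooth hyperbolic map of a surface splits into countably many cycles of K-mixing components, even when its natural measure is infinite. We derive their theorem from L\'evy's zero--one law, Poincar\'e recurrence and one inequality for the stable holonomy. No ergodic theorem, entropy or distortion estimate is needed. The original proof uses the invariance of the measure without listing it as a hypothesis. An appendix, on which our proof does not depend, shows that exactly one assertion of the theorem fails without invariance and proves the others.

\bigskip\noindent
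\textbf{Mathematics Subject Classification (2020):} 37A40, 37A25, 37D25, 37C83.

\bigskip\noindent
\textbf{Keywords:} K-property, infinite ergodic theory, tail $\sigma$-algebra, martingale convergence, Cantor rectangles, Lorentz gas.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An invertible transformation $\cF$ of a $\sigma$-finite measure space $(\cM,\fA,\mu)$ is called \emph{K-mixing} when some $\sigma$-algebra $\fS\subseteq\fA$ satisfies, up to null sets,
\begin{equation}\label{eq:K}
\fS\subseteq\cF\fS,\qquad \bigvee_{n\ge0}\cF^n\fS=\fA,\qquad \bigcap_{n\ge0}\cF^{-n}\fS=\{\varnothing,\cM\}.
\end{equation}
For a hyperbolic map one takes $\fS$ to be generated by the local stable manifolds. The first two conditions are then easy. The real task is to understand the intersection in the third, known as the \emph{tail}.

When $\mu$ is an invariant probability, the classical route to the tail passes through entropy theory; see Sinai \cite{Si} and Pesin \cite{Pe}. Coud\`ene, Hasselblatt and Troubetzkoy \cite{CHT} avoid entropy and obtain multiple mixing from the Hopf argument, also for a probability. In infinite measure, Galli and Lenci \cite{GL} treated extensions of K-mixing maps with countable fibers, and thereby recurrent periodic Lorentz gases. For recurrent aperiodic gases, ergodicity was proved in \cite{Le} and K-mixing only recently, by Canestrari and Lenci \cite{CL}. The main result of \cite{CL} is an abstract \emph{K-decomposition theorem}: a recurrent hyperbolic map whose phase space is covered by Cantor rectangles consists of countably many ergodic cycles of K-mixing components.

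The proof in \cite{CL}, the only one we know of, takes fifteen lemmata. It runs a Hopf argument for the return maps of all powers of $\cF$. It then uses density points and distortion bounds to make an iterate of a tail set nearly fill a rectangle. Finally, two measure-theoretic criteria, one of them going back to Miernowski and Nogueira \cite{MN}, turn this into periodicity of tail sets.

Here is the argument that we propose instead. Let $\nu^u_x$ be the conditional measure on the local unstable manifold of $x$, and let $A$ be a tail set. The sequence $\nu^u_{\cF^nx}(\cF^nA)$ is a martingale which converges to $\one_A(x)$. When $\cF^nx$ and $\cF^ny$ lie in the same rectangle, the holonomy keeps the terms for $x$ and $y$ within $1-\delta$ of each other. If this happens infinitely often, the two limits, being $0$ or $1$, must agree. By recurrence it does happen infinitely often whenever $x$ and $y$ are points of one rectangle on the same typical orbit. So, inside a rectangle, a tail set coincides with an invariant set. The same two tools show that invariant sets cannot split a rectangle. Each rectangle therefore lies in one atom of the tail, and the theorem follows.

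Several ingredients have earlier sources. From \cite{CL} we keep the idea of magnifying a tail set along unstable manifolds and moving it across a rectangle, and that of shifting it by a return time. Martingale convergence is a classical way to study the tail of a recurrent Markov chain or Markov map \cite{BF,ADU}. Our bound $1-\delta$ is of Doeblin type, and its use at two shifted times recalls the zero--two law \cite{OS}. That recurrence forces invariant sets into the tail goes back to Parry \cite{Pa}. None of these results is used below.

One hypothesis needs a comment. The invariance of $\mu$ is not listed in \cite{CL}, but it enters the proof there through Birkhoff's theorem \cite[Lemma 3.4]{CL}, and it holds in the applications. We state it as (H0). Nothing true is lost by doing so. Under the printed hypotheses alone we prove every assertion of the theorem except ergodicity (Proposition \ref{prop:nonsing}), and we show by an example that ergodicity can fail (Proposition \ref{prop:example}).

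Section \ref{sec:setting} contains the hypotheses and the statement, and Section \ref{sec:proof} the whole proof. Appendix \ref{sec:app} deals with non-invariant measures.

\medskip

Relations between measurable sets, or between $\sigma$-algebras, are meant mod $0$ unless the context is pointwise. We say that $A$ is \emph{trivial on} $G$ if $\mu(G\cap A)=0$ or $\mu(G\setminus A)=0$. An \emph{atom} of a $\sigma$-algebra $\fB$ is a set of $\fB$ of positive measure on which all sets of $\fB$ are trivial. For a $C^1$ curve $W$, we write $|W|$ for its length, $\bm_W$ for arc length on $W$, and $\widehat\bm_W=\bm_W/|W|$.

\section{Setting and results}
\label{sec:setting}

Let $\cM$ be a Riemannian surface, possibly with boundary and corners, and $\fA$ its completed Borel $\sigma$-algebra. Let $\mu$ be a locally finite measure equivalent to the area, and $\cF$ a map of $\cM$ defined almost everywhere. Hypotheses (H1)--(H7) below are those of \cite{CL}, with the same numbering.

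\begin{itemize}
\item[(H0)] (Invariance) $\cF$ preserves $\mu$.

\item[(H1)] (Smoothness with singularities) $\cF$ maps $\cM\setminus\cS_1$ diffeomorphically onto $\cM\setminus\cS_{-1}$, where each of the null sets $\cS_{\pm1}$ is a countable union of closed curves.
\end{itemize}

A \emph{local stable manifold} (LSM) is an open $C^1$ curve $W$ whose forward images avoid $\cS_1$ and satisfy $|\cF^nW|\to0$. A \emph{local unstable manifold} (LUM) is an LSM for $\cF^{-1}$.

\begin{itemize}
\item[(H2)] (Stable and unstable manifolds) There are mod $0$ partitions $\xi^s$ and $\xi^u$ of $\cM$ into LSMs and LUMs, all of length at most some $L<\infty$. Denote by $W^s(x)$ and $W^u(x)$ their elements through $x$ (empty if there is none). The curves
\[
W^s_n(x)=\cF^n\bigl(W^s(\cF^{-n}x)\bigr),\qquad W^u_n(x)=\cF^{-n}\bigl(W^u(\cF^nx)\bigr),\qquad n\ge1,
\]
lie in $W^s(x)$ and $W^u(x)$ respectively, and their lengths tend to $0$.

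\item[(H3)] (Measurability) Both partitions are measurable, and $\mu$ disintegrates along them into probability measures $\nu^s_x$ on $W^s(x)$ and $\nu^u_x$ on $W^u(x)$. For some $C>1$ and almost every $x$, these have densities in $[C^{-1},C]$ with respect to normalized arc length.
\end{itemize}

A set $R$ is a \emph{Cantor rectangle} if $W^s(x)\cap W^u(y)$ is a non-empty subset of $R$ for all $x,y\in R$, and $\inf_{x\in R}|W^u(x)|>0$. Its \emph{enlargement} $\underline R$ is the smallest superset of $R$ that contains $W^s(x)\cup W^u(x)$ whenever it contains $x$.

\begin{itemize}
\item[(H4)] (Cantor rectangles) Countably many measurable Cantor rectangles $R_k$ cover $\cM$ mod $0$, and each $\underline R_k$ is measurable with finite measure. We discard the null ones, so that $\mu(R_k)>0$.

\item[(H5)] (Distortion) There is $D>1$ such that, for almost every $W\in\xi^u$ and all $n\ge1$, the Jacobian of $\cF^{-n}$ along $W$ varies on $W$ by a factor of at most $D$.

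\item[(H6)] (Absolute continuity) Let $W^1,W^2\in\xi^u$. If $x\in W^1$ and $W^s(x)$ meets $W^2$, it does so in a single point $\bh(x)$. On its domain, the \emph{holonomy} $\bh$ has a Jacobian with respect to arc length that lies in $[\tilde D^{-1},\tilde D]$, for a fixed $\tilde D>1$. The same holds with $s$ and $u$ exchanged.

\item[(H7)] (Recurrence) If the sets $\cF^nA$, $n\ge0$, are pairwise disjoint mod $0$, then $\mu(A)=0$.
\end{itemize}

The following is \cite[Theorem 2.1]{CL}, with (H0) made explicit and (H5) removed.

\begin{theorem}\label{thm:main} \emph{(K-Decomposition Theorem)}
Assume (H0)--(H4), (H6) and (H7). Then $\cM$ has a finite or countable partition into sets $\cE_0,\cE_1,\dots$, and each $\cE_i$ with $i\ge1$ has a finite partition into sets $\cE_i^j$, $j\in\Z/k_i\Z$, with these properties:
\begin{enumerate}
\item[a)] all the $\cE_i$ are invariant, and $\mu(\cE_i)=0$ exactly when $i=0$;
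\item[b)] $\cF$ is ergodic on $\cE_i$ for $i\ge1$;
\item[c)] $\cF(\cE_i^j)=\cE_i^{j+1}$;
\item[d)] $\cF^{k_i}$ is K-mixing on $\cE_i^j$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:K}
If in addition $\cF^n$ is ergodic for all $n\ge1$, then $\cF$ is K-mixing.
\end{corollary}

\proof
The set $\cE_1^0$ has positive measure and is $\cF^{k_1}$-invariant, so it equals $\cM$. Hence $k_1=1$, and d) applies.
\qed

\begin{remark}
Billiard maps satisfy (H0). Corollary \ref{cor:K} is thus the abstract input needed in \cite[Section 4]{CL}, where the other hypotheses and the ergodicity of all powers are checked for recurrent aperiodic Lorentz gases with curvatures and free paths bounded away from $0$ and $\infty$. We do not repeat that verification.
\end{remark}

\section{Proof of the main theorem}
\label{sec:proof}

Let $\fS$ be the $\sigma$-algebra of sets that agree mod $0$ with a measurable union of elements of $\xi^s$. Define $\fU$ in the same way from $\xi^u$, and put
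\[
\fT=\bigcap_{n\ge0}\cF^{-n}\fS .
\]
The sets $\underline R_k$ belong to $\fS\cap\fU$, have finite measure and cover $\cM$. Conditional expectations with respect to $\fS$, $\fU$ or any larger $\sigma$-algebra are therefore well defined, by working on each $\underline R_k$. We use three textbook facts.

\begin{itemize}
\item[(F1)] \emph{Disintegration} \cite{Ro}. For $A\in\fA$, the functions $x\mapsto\nu^s_x(A)$ and $x\mapsto\nu^u_x(A)$ are versions of $\bE(\one_A|\fS)$ and $\bE(\one_A|\fU)$.

\item[(F2)] \emph{L\'evy's zero--one law} \cite[Chapter 14]{Wi}. On a finite measure space, if the $\sigma$-algebras $\fB_n$ increase and $A\in\bigvee_n\fB_n$, then $\bE(\one_A|\fB_n)\to\one_A$ a.e.

\item[(F3)] \emph{Poincar\'e recurrence} \cite[Section 1.1]{Aa}. By (H7), for $G\in\fA$ and an integer $d\ne0$, almost every $x\in G$ has $\cF^{dn}x\in G$ for infinitely many $n>0$. Taking $G=\{f>\ve\}$, we see that a measurable $f\ge0$ with $f\circ\cF^{dn}\to0$ a.e.\ must vanish a.e.
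\end{itemize}

The first lemma says that, seen on the unstable manifolds along a typical orbit, the images of a set become either full or empty.

\begin{lemma}\label{lem:levy}
As $n\to\infty$, both $\cF^{-n}\fU$ and $\cF^n\fS$ increase to $\fA$. For every $A\in\fA$ and almost every $x$,
\begin{equation}\label{eq:levy}
\nu^u_{\cF^nx}(\cF^nA)\to\one_A(x),\qquad \nu^s_{\cF^{-n}x}(\cF^{-n}A)\to\one_A(x).
\end{equation}
\end{lemma}

\proof
We treat the unstable case; for the stable one, replace $\cF$ by $\cF^{-1}$. The $\sigma$-algebra $\cF^{-n}\fU$ corresponds to the partition into the curves $W^u_n(x)$. By (H2) these curves are nested and shrink to $x$. In particular the $\sigma$-algebras increase. If $f$ is bounded and continuous, then
\[
f_n(x)=\int f\circ\cF^{-n}\,d\nu^u_{\cF^nx}
\]
is $\cF^{-n}\fU$-measurable and is an average of $f$ over $W^u_n(x)$. So $f_n\to f$ a.e., and $f$ is measurable with respect to $\bigvee_n\cF^{-n}\fU$. This join is therefore $\fA$.

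By (H0) and (F1),
\[
\bE(\one_A|\cF^{-n}\fU)(x)=\bE(\one_{\cF^nA}|\fU)(\cF^nx)=\nu^u_{\cF^nx}(\cF^nA).
\]
Now apply (F2) on each $\underline R_k$.
\qed

From now on $R$ is any one of the rectangles $R_k$. The next lemma is the only place where its product structure is used.

\begin{lemma}\label{lem:overlap}
There is $\delta>0$ such that, for each $B\in\fS$ and all $x,y\in R$ outside a null set depending on $B$,
\[
|\nu^u_x(B)-\nu^u_y(B)|\le1-\delta .
\]
\end{lemma}

\proof
Since $\mu(R)>0$, (H3) provides $V\in\xi^u$ with $\bm_V(R)>0$. For $x\in R$, the holonomy $\bh_x$ from $V$ to $W^u(x)$ is defined on all of $R\cap V$, because $R$ is a rectangle.

By (F1) we may change $B$ on a null set, so let $B$ be exactly a union of elements of $\xi^s$. Then holonomies preserve membership in $B$, and $R\cap V$ is covered by $\bh_x^{-1}(B)$ and $\bh_y^{-1}(B^c)$. Using (H6), and then (H2) and (H3), we get
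\[
\bm_V(R)\le\tilde D\bigl(\bm_{W^u(x)}(B)+\bm_{W^u(y)}(B^c)\bigr)\le\tilde DLC\bigl(\nu^u_x(B)+1-\nu^u_y(B)\bigr).
\]
The same holds with $x$ and $y$ exchanged. Take $\delta=\bm_V(R)/(\tilde DLC)$.
\qed

We combine the two lemmata with recurrence, first for invariant sets and then for tail sets.

\begin{lemma}\label{lem:inv}
Every invariant set $I$ belongs to $\fT$ and is trivial on $R$.
\end{lemma}

\proof
Put $f(x)=|\nu^s_x(I)-\one_I(x)|$. Since $I$ is invariant, \eqref{eq:levy} says that $f\circ\cF^{-n}\to0$ a.e. By (F3), $f=0$ a.e. Thus $I\in\fS$, and by invariance $I\in\fT$.

The same argument in forward time gives $\nu^u_x(I)=\one_I(x)$ a.e. Lemma \ref{lem:overlap} then yields $|\one_I(x)-\one_I(y)|<1$ for all $x,y\in R$ outside a null set.
\qed

\begin{lemma}\label{lem:tail}
Every $A\in\fT$ is trivial on $R$.
\end{lemma}

\proof
Fix $d\in\Z$, take a typical point $x$ of $G=R\cap\cF^{-d}R$, and put $y=\cF^dx$. By (F3) there are infinitely many $n>0$ with $\cF^nx\in G$, that is, with both $\cF^nx$ and $\cF^ny$ in $R$. Since $\cF^nA\in\fS$, Lemma \ref{lem:overlap} gives, for those $n$,
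\[
\bigl|\nu^u_{\cF^nx}(\cF^nA)-\nu^u_{\cF^ny}(\cF^nA)\bigr|\le1-\delta .
\]
(Only countably many null sets have to be avoided.) By \eqref{eq:levy} the left side tends to $|\one_A(x)-\one_A(y)|$, which must then be $0$. We have shown that
\begin{equation}\label{eq:shift}
\one_A(x)=\one_A(\cF^dx)\quad\text{for a.e. }x\in R\cap\cF^{-d}R .
\end{equation}
Hence $A$ agrees on $R$ with the invariant set $\bigcup_{d\in\Z}\cF^{-d}(A\cap R)$, which is trivial on $R$ by Lemma \ref{lem:inv}.
\qed

\proofof{Theorem \ref{thm:main}}
Let $P_k$ be the smallest set of $\fT$, mod $0$, that contains $R_k$. (To find it, minimize a finite measure equivalent to $\mu$.) If $A\in\fT$, then by Lemma \ref{lem:tail} either $A$ or $A^c$ contains $R_k$, and hence $P_k$. So $P_k$ is an atom of $\fT$, and by (H4) countably many atoms cover $\cM$.

Since $\cF^n\fS$ is monotone in $n\in\Z$, we have $\cF\fT=\fT$, so $\cF$ permutes the atoms. By (H7) the images of an atom cannot all be distinct. The atoms therefore fall into finite cycles $(\cE_i^j)_{j\in\Z/k_i\Z}$, and we set $\cE_i=\bigcup_j\cE_i^j$. After removing an invariant null set $\cE_0$, which includes the singular orbits, these sets form a genuine partition satisfying a) and c).

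By Lemma \ref{lem:inv}, an invariant subset of $\cE_i$ is a union of atoms, so it is null or the whole cycle. This is b).

Finally, let $P=\cE_i^j$, and write $\fB_P$ for the trace of a $\sigma$-algebra $\fB$ on $P$. Since $\cF^{k_i}P=P$, we have $\cF^{nk_i}(\fS_P)=(\cF^{nk_i}\fS)_P$. By Lemma \ref{lem:levy} these $\sigma$-algebras increase to $\fA_P$ as $n\to+\infty$. As $n\to-\infty$ they decrease to $\fT_P$, which is trivial because $P$ is an atom. So $\fS_P$ satisfies \eqref{eq:K} for $\cF^{k_i}$ on $P$, which is d).
\qed

\appendix
\section{Appendix: Non-invariant measures}
\label{sec:app}

We now drop (H0) and determine what follows from (H1)--(H7) as printed in \cite{CL}. The map is still non-singular, and (F1)--(F3) still hold. In Section \ref{sec:proof}, (H0) served only to prove \eqref{eq:levy}.

\begin{proposition}\label{prop:nonsing}
Under (H1)--(H7), assertions a), c) and d) of Theorem \ref{thm:main} hold. If $\cF^{-1}$ also satisfies (H5), then so does b).
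\end{proposition}

\proof
We recover the first limit in \eqref{eq:levy} from distortion, as in \cite[Lemma 3.10]{CL}. For $A\in\fA$, (H3), (H5) and a change of variables give
\[
\nu^u_{\cF^nx}(\cF^nA)\le CD\,\widehat\bm_{W^u_n(x)}(A).
\]
The arcs $W^u_n(x)\subseteq W^u(x)$ contain $x$ and shrink to it. By Lebesgue's density theorem on $W^u(x)$ and by (H3), the right side tends to $0$ for almost every $x\notin A$. Applying this to $A^c$ as well proves the limit. If $\cF^{-1}$ satisfies (H5), the second limit follows likewise, and Section \ref{sec:proof} applies unchanged.

In general we have only the first limit, but that is all that \eqref{eq:shift} requires. Let $A\in\fT$, $d\ge1$ and $G=R\cap\cF^{-d}R$. Applying \eqref{eq:shift} to all the sets $\cF^{nd}A$, $n\in\Z$, shows that $A$ agrees on $G$ with $I=\bigcap_{n\in\Z}\cF^{nd}A$. The set $I$ lies in $\fT$ and is $\cF^d$-invariant. As in Lemma \ref{lem:inv}, the first limit and (F3) give $\nu^u_x(I)=\one_I(x)$ a.e., so $I$ is trivial on $R$ by Lemma \ref{lem:overlap}. Hence $A$ is trivial on $G$.

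By (H4) and (F3), the countably many sets $R_k\cap\cF^{-d}R_k$ cover $\cM$. Those of positive measure can replace the $R_k$ in the proof of a), c) and d).
\qed

Assertion b) does not survive. The example is a baker's map built over a non-ergodic $C^1$ expanding circle map. Non-ergodic expanding maps of this regularity were constructed by Quas \cite{Qu}, from whom we take the change of coordinate in Step 4; here we must also make the baker's map recurrent. For recurrent $C^1$ Anosov maps with no absolutely continuous invariant measure, see Kosloff \cite{Ko}.

\begin{proposition}\label{prop:example}
There is a piecewise $C^1$ map of the unit square that satisfies (H1)--(H7), with $\mu$ the area, and is not ergodic on any invariant set of positive measure.
\end{proposition}

\proof
Let $T(t)=2t$ on $\bT=\mathbb R/\Z$. Write $\Delta f=f\circ T-f$, and $\|\cdot\|$ for the sup norm.

\smallskip\noindent
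\emph{Step 1: slowly varying functions.} There are continuous $w:\bT\to[0,1]$, uniformly distributed under Lebesgue measure, with $\|\Delta w\|$ arbitrarily small. Indeed, let
\[
\theta_N(t)=\sqrt{2/N}\,\sum_{k=0}^{N-1}\cos(2\pi2^kt),
\]
so that $\|\Delta\theta_N\|\to0$. The distribution function $\Gamma_N$ of $\theta_N$ is continuous. By Kac's central limit theorem \cite{Ka}, $\Gamma_N$ converges to the standard normal distribution function, and the convergence is uniform because the limit is continuous. So $w=\Gamma_N\circ\theta_N$ will do for large $N$.

\smallskip\noindent
\emph{Step 2: a potential.} For $j\ge1$ and $a,b\in[0,1]$, put
\[
p_j(a,b)=e^{-2^j|a-b|}\Big/\int_0^1e^{-2^j|a'-b|}\,da' .
\]
Then $|\log p_j|\le2^j$, $\int_0^1p_j\,da=1$ and $\int_0^1|a-b|\,p_j\,da\le2^{-j}$. Given functions $w_0,w_1,\dots$ as in Step 1 and positive integers $m_1,m_2,\dots$, define
\[
z_j=w_j\circ T^{m_1+\dots+m_j},\qquad q_j=p_j(z_{j-1},z_j),\qquad \psi=\sum_{j\ge1}\Delta\log q_j .
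\]
We have $\|\Delta z_j\|=\|\Delta w_j\|$, and $\log p_j$ is uniformly continuous. So we can fix the $w_j$ in such a way that $\|\Delta z_j\|\to0$ and $\|\Delta\log q_j\|\le\exp(-2^{j+2})$, whatever the $m_j$. Then $\psi$ is continuous and $\|\psi\|<\log2$.

Let $\psi_n=\sum_{i=0}^{n-1}\psi\circ T^i$. Telescoping the terms with $j\le J$ gives
\[
\psi_n\ge-2^{J+2}-2n\exp(-2^{J+3}).
\]
Summing $e^{\psi_n}$ over $n\le\exp(2^{J+3})$ and letting $J\to\infty$, we find that
\begin{equation}\label{eq:div}
\sum_{n\ge1}e^{\psi_n}=\infty\quad\text{everywhere.}
\end{equation}

\smallskip\noindent
\emph{Step 3: a measure.} Consider the positive operator
\[
\cL_jf(t)=2^{-m_j}\sum_{T^{m_j}t'=t}p_j\bigl(w_{j-1}(t'),w_j(t)\bigr)f(t'),
\]
and let $\cL_j'$ be the same with $|a-b|\,p_j(a,b)$ in place of $p_j(a,b)$. The functions $\cL_j1$ and $\cL_j'1$ are Riemann sums, and $w_{j-1}$ is uniformly distributed. So we can fix $m_j$ large enough that $\|\cL_j1-1\|\le4^{-j}$ and $\|\cL_j'1\|\le2^{1-j}$.

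Let $\lambda_J$ be the measure $q_1\cdots q_J\,dt$. For continuous $\chi\ge0$ on $[0,1]$, repeated changes of variables give
\[
\int\chi(z_J)\,d\lambda_J=\int\chi(w_J)\,(\cL_J\cdots\cL_11)\,dt .
\]
Similarly, for $1\le j\le J$, the integral $\int|z_j-z_{j-1}|\,d\lambda_J$ equals $\int(\cL_J\cdots\cL'_j\cdots\cL_11)\,dt$, with $\cL_j'$ in the $j$th place. Therefore
\[
\tfrac12\le\lambda_J(\bT)\le2,\qquad \int\chi(z_J)\,d\lambda_J\le2\int_0^1\chi,\qquad \int|z_j-z_{j-1}|\,d\lambda_J\le2^{2-j}.
\]

Let $\lambda$ be a weak limit point of the $\lambda_J$. The last bound passes to $\lambda$, so $z_j$ converges $\lambda$-a.e.\ to $z=\limsup_jz_j$. For Lipschitz $\chi\ge0$, the last two bounds give
\[
\int\chi(z_j)\,d\lambda\le2\int_0^1\chi+2^{2-j}\operatorname{Lip}(\chi).
\]
Hence $\int\chi(z)\,d\lambda\le2\int_0^1\chi$, and every level set of $z$ is $\lambda$-null. Also $z\circ T=z$, because $\|\Delta z_j\|\to0$.

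\smallskip\noindent
\emph{Step 4: the map.} Put $Q_J=q_1\cdots q_J$. For continuous $f$,
\[
\int f\,d\lambda_J=\int\sum_{Tt'=t}\tfrac12\,e^{-\Delta\log Q_J(t')}f(t')\,d\lambda_J(t).
\]
Since $\Delta\log Q_J\to\psi$ uniformly, the same identity holds for $\lambda$ and $\psi$. It follows that $\lambda(TA)=\int_A2e^\psi\,d\lambda$ whenever $T$ is injective on the Borel set $A$. As $\inf2e^\psi>1$, the mass of an atom would grow without bound along its orbit, so $\lambda$ has no atoms. The images of any arc eventually cover $\bT$, so no arc is $\lambda$-null.

Normalize $\lambda$ to a probability. Then $\Phi(t)=\lambda([0,t])$ is a homeomorphism taking $\lambda$ to Lebesgue measure, and $g=\Phi\circ T\circ\Phi^{-1}$ is a $C^1$ expanding map with $g'=2e^{\psi\circ\Phi^{-1}}$. Let $g_0,g_1$ be its inverse branches on $[0,1]$, and define
\[
\cF(x,y)=\bigl(2x-i,\,g_i(y)\bigr)\qquad\text{for }\ \frac i2<x<\frac{i+1}2,\quad 0<y<1,\quad i\in\{0,1\}.
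\]
Take as LSMs the segments $\{x\}\times(0,1)$ with $x$ not dyadic, and as LUMs the segments $(0,1)\times\{y\}$ with $\Phi^{-1}(y)$ not dyadic. The conditional measures are arc length, the holonomies are translations, and $\cF^{-n}$ contracts LUMs by exactly $2^{-n}$. The points having both an LSM and an LUM form a single Cantor rectangle of full area. So (H1)--(H6) hold.

The Jacobian of $\cF^{-n}$ at $(x,y)$ is $e^{\psi_n(\Phi^{-1}y)}$. By \eqref{eq:div}, $\sum_n\mu(\cF^{-n}A)=\infty$ whenever $\mu(A)>0$. Since the square has finite area, (H7) holds.

Finally, the function $(x,y)\mapsto z(\Phi^{-1}y)$ is $\cF$-invariant and all its level sets have zero area. So $\cF$ is not ergodic on any invariant set of positive measure.
\qed

\end{document}
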